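\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\E}{{\cal E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\begin{center}
{\large\bf Particle Production in the Tunneling Wave Function\\
with Exact Backreaction}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
\medskip

Garriga and Vilenkin argued that the tunneling wave function predicts a
small, constant rate of particle production. Their calculation uses a Gaussian
WKB ansatz and a regularity condition on each WKB branch, and it neglects
backreaction. We prove the conclusion without these assumptions for the
Wheeler-DeWitt equation that couples a quantized scale factor to all modes of a
massive, conformally coupled scalar field. First, every normalizable boundary
value at zero radius, subject to a weak energy bound, determines exactly one
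outgoing solution. Second, if the mass is below a fixed fraction of the Planck
mass, every such solution approaches the Bunch-Davies state of a de Sitter
space with a self-consistently shifted Hubble rate. The late-time production
rate is therefore the same for all boundary values, however many particles are
created during tunneling.

\section{Introduction}

Bousso and Hawking \cite{BH} objected to the tunneling wave function \cite{V}
on the ground that it reverses the sign of instanton exponents, so that de
Sitter space would decay at an enormous rate. Garriga and Vilenkin \cite{GV}
replied with a calculation for particles of mass $m\gg H$, where $H$ is the
expansion rate. They found the small rate per unit volume
\begin{equation}
\Gamma\sim m^3H\,e^{-2\pi m/H}. \label{GVrate}
\end{equation}
Our purpose is to establish this conclusion for exact solutions of the
Wheeler-DeWitt equation, with the gravitational effect of the particles
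included.

It is useful to recall what goes into (\ref{GVrate}). The wave function is
given a WKB form, with a Gaussian factor for each mode, and backreaction is
dropped. Each Gaussian is then required to decay at large field amplitudes on
all three WKB branches. This selects the Bunch-Davies state \cite{VV}, from
which the rate follows.

These steps have been disputed. Rubakov \cite{R} pointed out that excitations
of the field lower the barrier, so that they are amplified during tunneling.
Levkov, Rebbi and Rubakov \cite{LRR} found strong backreaction in numerical
solutions of one-mode models, and argued that it gets worse for modes of high
momentum. Hong, Vilenkin and Winitzki \cite{HVW} avoided the effect by a special
choice of state. Feldbrugge, Lehners and Turok \cite{FLT} obtained growing
Gaussians from the Lorentzian path integral and argued that backreaction is
out of control. The closest work to ours is the response of Vilenkin and Yamada
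\cite{VY}. For a conformally coupled field they solved the problem exactly at
$m=0$, where no particles are made, and to leading adiabatic order at $m\gg H$.
In both cases backreaction only renormalizes the vacuum energy. They expected
the same for all masses and left the question open.

We treat their model with all modes retained and with no expansion in $G$,
$\hbar$ or the field amplitudes. We prove that the outgoing boundary value
problem is well posed. We then prove that, for $Gm^2$ below a numerical constant
and for any ratio $m/H$, all of its solutions have the same late-time limit. In
particular, the dispute over the state under the barrier has no bearing on the
production rate.

That the Bunch-Davies state is an attractor is known in a fixed de Sitter
background \cite{And,MM}. With a classical metric sourced by $\av{T_{\mu\nu}}$,
self-consistent de Sitter solutions are known \cite{GRS}, and their stability
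has been shown perturbatively or at the linear level \cite{PRV}. Backreaction on
a quantized scale factor has been studied by adiabatic expansions \cite{ST}.
What is new here, to our knowledge, is an attractor theorem for the coupled
quantum system, with arbitrarily large and non-Gaussian initial excitations. The
proof borrows Pickl's method of counting excitations with projectors \cite{P}
and the modulated energy method of Brenier \cite{Br}.

Section 2 defines the model and states the results. The tunneling solutions are
constructed in Section 3. Section 4 collects estimates for a field in de Sitter
space, and Section 5 uses them to control the backreaction. The production rate
is obtained in Section 6.

\section{The model and the boundary condition}

Consider a closed Robertson-Walker universe of radius $a$ and volume
$V=2\pi^2a^3$. It contains a vacuum energy density $3H^2/8\pi G>0$ and a
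conformally coupled scalar field of mass $m>0$. We expand $a$ times the field in
harmonics on the unit 3-sphere. The amplitudes $\chi_j$ are oscillators of
frequency $\omega_j=(n_j^2+m^2a^2)^{1/2}$, where $n_j=1,2,\dots$ and the value
$n$ occurs $n^2$ times. Let
\[
b_j=\frac{\omega_j\chi_j+\partial/\partial\chi_j}{\sqrt{2\omega_j}},\qquad
N_j=b_j^\dagger b_j,\qquad E(a)=\sum_j\omega_jN_j .
\]
With $M=3\pi/2G$, the Wheeler-DeWitt equation is \cite{HVW,VY}
\begin{equation}
\left[\partial_a^2+M^2(H^2a^4-a^2)+2M\big(E(a)+E_C(a)\big)\right]\psi=0 .
\label{wdw}
\end{equation}
The zero-point energy has been split by the Abel-Plana formula into a term
proportional to $a^4$, which is absorbed in $H^2$, and the Casimir energy
$E_C=\int_{ma}^\infty t^2(t^2-m^2a^2)^{1/2}(e^{2\pi t}-1)^{-1}dt$. We only use
that $E_C$ is continuous, is smooth for $a>0$, and decays at large $a$ together
with its derivatives.

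The ground states of a mode at two values of $a$ have overlap $1-O(n^{-4})$, so
all the $E(a)$ act in one Fock space, in which $\psi(a)$ takes its values. Put
$K=(1+2ME)^{1/2}$. We consider Cauchy data for which
\begin{equation}
\|\psi\|_a^2=\av{\psi,K\psi}+\av{\partial_a\psi,K^{-1}\partial_a\psi}
\label{norm}
\end{equation}
is finite. This is the usual Klein-Gordon norm, and it bounds the conserved
flux $J=-\im\av{\psi,\partial_a\psi}$.

A {\it solution} is defined by removing a cutoff. We solve (\ref{wdw}) for the
modes with $n_j\le L$, put the other modes in their instantaneous ground states,
and let $L\to\infty$. The limit will be shown to exist in the norm
(\ref{norm}).

At large $a$ it is convenient to use
\[
\kappa=\frac{8\pi G}{3},\quad k_j=\frac{n_j}{a},\quad
\Omega_j=\frac{\omega_j}{a},\quad \E=\sum_j\Omega_jN_j,\quad
\rho=\frac{\E}{V},\quad \tau=\frac{2V}{\kappa}.
\]
Set $x=Ma^3/3$, $u=M^{1/2}a\psi$ and $p=i\partial_xu$. A prime will denote
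$a\partial_a$ at fixed $n_j$ and $\chi_j$. Eq.~(\ref{wdw}) becomes
\begin{equation}
u'=-i\tau p,\qquad p'=-i\tau h^2u,\qquad h^2=H^2+\kappa\rho+\eta(a),
\label{sys}
\end{equation}
where $\eta=-a^{-2}+\kappa E_C/(aV)+2/(M^2a^6)$. The functions
$\eta,\eta',\eta''$ tend to zero. We take $a_0$ so large that $H^2+\eta\ge H^2/2$
for $a\ge a_0$, and enlarge it when needed. The positive operator $h$ is the
Hubble rate given by the Friedmann equation. Now $J=\re\av{u,p}$, and we define
\begin{equation}
I=\av{u,hu}+\av{p,h^{-1}p},\qquad D=I-2J=\|h^{-1/2}(p-hu)\|^2 . \label{ID}
\end{equation}
At each $a\ge a_0$, $I$ is equivalent to (\ref{norm}). An expanding wave has
$p\approx hu$, and $D$ measures the contracting component. We call a solution
{\it outgoing} if $D\to0$ as $a\to\infty$. This is the tunneling boundary
condition.

\medskip\noindent{\bf Theorem A.} {\it For every $\psi_0$ with
$\av{\psi_0,K(0)\psi_0}<\infty$ there is exactly one outgoing solution with
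$\psi(0)=\psi_0$. It has $0<J<\infty$ unless $\psi_0=0$. Every solution is, in a
unique way, the sum of an outgoing solution and the complex conjugate of an
outgoing solution.}
\medskip

For an outgoing solution the vector $\xi=h^{1/2}u$ satisfies $\|\xi\|^2\to J$. We
compute probabilities at radius $a$ in the state $\xi/\|\xi\|$, which amounts to
the usual weighting by flux. (The state $\psi/\|\psi\|$ will turn out to give the
same limits.)

Let $\av{\,\cdot\,}_k$ be the Bunch-Davies expectation value for a mode of
physical momentum $k$ in a de Sitter space with Hubble rate $\lambda$, and let
\[
\rho_*(\lambda)=\frac1{2\pi^2}\int_0^\infty k^2\,\Omega\av{N}_k\,dk .
\]

\noindent{\bf Theorem B.} {\it There is a numerical constant $c>0$ such that
the following holds whenever $Gm^2\le c$. The equation
\begin{equation}
H_*^2=H^2+\kappa\rho_*(H_*) \label{self}
\end{equation}
has a unique positive root. For every nonzero outgoing solution, as
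$a\to\infty$:

(i) $h\to H_*$ in probability.

(ii) Let $O_j\ge0$ be a linear combination of $1,N_j,b_j^2,b_j^{\dagger2}$ whose
coefficients are bounded continuous functions of $k_j>0$, and let $k_1<\infty$.
Then, in probability and with $\lambda=H_*$,}
\begin{equation}
O=\frac1V\sum_{k_j\le k_1}O_j\ \longrightarrow\
O_*=\frac1{2\pi^2}\int_0^{k_1}k^2\av{O}_k\,dk . \label{obs}
\end{equation}

In the proofs, $C$ denotes pure numbers. The constants implied by $\lesssim$ may
depend on $m,H,G$, but not on $L$, $a$ or the solution. All operator
manipulations are done at finite $L$. There we have finitely many oscillators,
Schwartz data give Schwartz solutions by the standard energy estimates, and
bounds extend to other data by density.

\section{The tunneling wave function}

To prove Theorem A we show, uniformly in $L$, that the norm stays bounded on
finite intervals and that $I$ is an adiabatic invariant at large $a$. The
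dependence of the operators on $a$ is given by
\begin{equation}
b'=\gamma b^\dagger,\qquad \Omega'=(2\gamma-1)\Omega,\qquad
\gamma=\frac{m^2}{2\Omega^2}\le\frac12,\qquad 0\le\gamma'\le2\gamma .
\label{der}
\end{equation}

We begin with two bounds on a pair operator $B=\sum_jf_jb_j^2$. For any vectors
$v_1,v_2$,
\[
|\av{v_1,Bv_2}|\le\sum_j|f_j|\,(\|v_1\|+\|b_jv_1\|)\,\|b_jv_2\| .
\]
Since $\sum\Omega_j^{3/2}N_j\le\E^{3/2}$, the Schwarz inequality gives
\begin{equation}
|\av{v_1,Bv_2}|\le\Big(\sum_j\frac{|f_j|^2}{\Omega_j^{3/2}}\Big)^{1/2}
\|v_1\|\,\|\E^{3/4}v_2\|
+\sup_j\frac{|f_j|}{\Omega_j}\,\|\E^{1/2}v_1\|\,\|\E^{1/2}v_2\| . \label{pair1}
\end{equation}
Applying it instead in each eigenspace of $\hat N=\sum N_j$, which $B$ lowers by
two, gives
\begin{equation}
\|Bv\|+\|B^\dagger v\|\le C\|f\|_2\,\|(\hat N+1)^{1/2}v\|
+C\|f\|_\infty\|(\hat N+1)v\| . \label{pair2}
\end{equation}

Let us say that an operator $S$ has {\it size} $A$ if
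\[
|\av{v_1,Sv_2}|\lesssim A\left(\|v_1\|\|h^{3/2}v_2\|+\|h^{3/2}v_1\|\|v_2\|
+\|hv_1\|\|hv_2\|\right).
\]
The resolvent $R=(h^2+t^2)^{-1}$, $t>0$, obeys
$\|h^\nu R\|\lesssim(1+t)^{\nu-2}$ for $0\le\nu\le2$. Hence, for $S$ of size $A$,
\begin{equation}
\|RSR\|\lesssim A(1+t)^{-2},\qquad \|h^{1/2}RSR\|\lesssim A(1+t)^{-3/2}.
\label{RSR}
\end{equation}
Furthermore, the operator $T[S]=-(2/\pi)\int_0^\infty RSR\,dt$ satisfies
\begin{equation}
|\av{v,T[S]v}|\lesssim A\,\|h^{-1/2}v\|^2 . \label{T}
\end{equation}
To see this, put $v=h^{1/2}v_0$. The first two terms in the definition of size
contribute $\lesssim(1+t)^{-3/2}\|v_0\|^2$ to the integrand. For the third, use
$\int_0^\infty\|h^{3/2}Rv_0\|^2dt=(\pi/4)\|v_0\|^2$.

Let $F=(h^2)'$. From $h^{-1}=(2/\pi)\int_0^\infty R\,dt$ we get $(h^{-1})'=T[F]$
and $h'=-hT[F]h$. The terms containing $\tau$ cancel in the derivative of $I$,
leaving
\begin{equation}
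I'=\av{p,T[F]p}-\av{hu,T[F]hu}. \label{Iprime}
\end{equation}

\medskip\noindent{\it Finite intervals.}
On an interval $0\le a\le a_1$ we repeat the above with
$(K,\omega_j,E,\partial_a)$ in place of $(h,\Omega_j,\E,a\partial_a)$. Constants
may now depend on $a_1$. We have
\[
\partial_aK^2=M\sum_j(\partial_a\omega_j)(2N_j+b_j^2+b_j^{\dagger2}),\qquad
\partial_a\omega_j\lesssim1/n_j ,
\]
so this operator has size $1$ by (\ref{pair1}). Eq.~(\ref{wdw}) differs from
$\partial_a^2\psi+K^2\psi=0$ by a bounded scalar potential. Thus (\ref{T}) and
(\ref{Iprime}) give $\big|\partial_a\|\psi\|_a^2\big|\lesssim\|\psi\|_a^2$, and the
propagators are bounded in both directions, uniformly in $L$.

Now take $L_1>L$, and let $\Theta(a)$ be the ground state of the modes with
$L<n_j\le L_1$. If $\psi_L$ solves the equation with cutoff $L$, then
$(\psi_L\otimes\Theta,\partial_a\psi_L\otimes\Theta)$ solves the first-order system
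with cutoff $L_1$, up to the source
$(\psi_L\otimes\partial_a\Theta,\partial_a\psi_L\otimes\partial_a\Theta)$. The vector
$\partial_a\Theta$ is a sum of orthogonal one-pair states with amplitudes
$O(n_j^{-2})$. Adding such a pair multiplies $K$ by a factor between $1$ and
$O(n_j^{1/2})$. The squared norm of the source is therefore
\[
\lesssim\sum_{n>L}n^2\,n^{-4}\,n^{1/2}\,\|\psi_L\|_a^2\lesssim
L^{-1/2}\|\psi_L\|_a^2 .
\]
Given any data of finite norm, project the modes with $n_j>L$ on their ground
states. The projected data converge, and by Duhamel's formula so do the
solutions, uniformly on the interval. The limiting propagators inherit the
bounds, the composition law and the conservation of $J$.

\medskip\noindent{\it Large radius.}
By (\ref{der}),
\[
F=\frac\kappa V\sum_j\left[(2\gamma_j-4)\Omega_jN_j
+\gamma_j\Omega_j(b_j^2+b_j^{\dagger2})\right]+\eta' .
\]
Take a smooth function $\vartheta$ equal to $1$ on $[0,1]$ and to $0$ on
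$[2,\infty)$. Let $F_2$ consist of the pair terms of $F$ multiplied by
$1-\vartheta(n_j/(ma)^5)$, and let $F_1=F-F_2$. We claim that
\begin{equation}
F,\ F_1'\ \hbox{have size }a^{3/4},\qquad F_2\ \hbox{has size }a^{-1/4},\qquad
\|F_1R\|\lesssim a^2 . \label{sizes}
\end{equation}
Both $F$ and $F_1'$ consist of $V^{-1}\sum_j$ of number terms with coefficients
$O(\Omega_j)$ and pair terms with coefficients $O(1/\Omega_j)$, plus a scalar which
is $O(\ln a)$. Since $\E\lesssim Vh^2$ and $\sum\Omega_j^{-7/2}\lesssim V$,
Eq.~(\ref{pair1}) gives the size $V^{1/4}\sim a^{3/4}$. The modes in $F_2$ have
$\Omega_j\gtrsim a^4$, so for them $\sum\Omega_j^{-7/2}\lesssim Va^{-2}$ and we gain a
factor $a^{-1}$. The pair terms of $F_1$ have $\sum\Omega_j^{-2}\lesssim Va^4$, and
the last bound follows from (\ref{pair2}) and $\hat N\lesssim Vh^2$.

The contribution of $F_2$ to (\ref{Iprime}) is small. That of $F_1$ is not, but
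it oscillates and can be integrated by parts. Define
\[
Z=-\frac8\pi\int_0^\infty t^2R^2F_1R\,dt .
\]
Between eigenvectors of $h$ with eigenvalues $h_1$ (left) and $h_2$ (right), the
matrix element of $T[F_1]$ is that of $-F_1/[h_1h_2(h_1+h_2)]$. The matrix element
of $Z$ is $2h_2/(h_1+h_2)$ times this. It follows that the Hermitian parts of
$Z$ and $h^2Z$ are $T[F_1]$ and $hT[F_1]h$. Using (\ref{sys}), we find that
$\tilde I=I+\tau^{-1}\im\av{p,Zu}$ obeys
\begin{equation}
\tilde I'=\av{p,T[F_2]p}-\av{hu,T[F_2]hu}+\tau^{-1}\im\av{p,(Z'-3Z)u}.
\label{Itilde}
\end{equation}
From (\ref{sizes}), $\|h^{1/2}Z\|\lesssim a^2$. The derivative of $h^{1/2}$ does
not enter, and $h^{1/2}(R^2F_1R)'$ is the sum of
\[
(h^{1/2}R')R(F_1R),\quad (h^{1/2}R)R'(F_1R),\quad (h^{1/2}R)(RF_1'R),\quad
(h^{1/2}R)(RF_1)R' .
\]
Since $R'=-RFR$, Eqs.~(\ref{RSR}) and (\ref{sizes}) bound each term by a constant
times $a^{11/4}(1+t)^{-7/2}$. Hence $\|h^{1/2}Z'\|\lesssim a^{11/4}$. With
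$\tau\propto a^3$ and (\ref{T}), we obtain $|\tilde I-I|\lesssim a^{-1}I$ and
$|\tilde I'|\lesssim a^{-1/4}I$. Integrating, and letting $L\to\infty$, we conclude
that $I$ has a limit and that
\begin{equation}
|I(a)-I_\infty|\lesssim a^{-1/4}I_\infty,\qquad I(a_0)\lesssim I_\infty\lesssim I(a_0).
\label{adiab}
\end{equation}

\medskip\noindent{\it The boundary value problem.}
We make the space of solutions a Hilbert space with squared norm $I_\infty$. In
the inner product defined by $I(a)$, the Hermitian form $2J$ is represented by
the map $\sigma_a:(u,p)\mapsto(h^{-1}p,hu)$, and $\sigma_a^2=1$. Since $J$ does not
depend on $a$, Eq.~(\ref{adiab}) shows that $\sigma_a$ converges in operator
norm. Its limit $\sigma$ represents $2J$ with respect to $I_\infty$, and is
self-adjoint with $\sigma^2=1$. Decompose $\psi=\psi_++\psi_-$ with
$\sigma\psi_\pm=\pm\psi_\pm$. Then
\begin{equation}
D_\infty=\lim_{a\to\infty}D=2I_\infty(\psi_-). \label{Dinf}
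\end{equation}
The outgoing solutions are thus exactly those with $\sigma\psi=\psi$. Complex
conjugation preserves $I$ and reverses $J$, so it exchanges the two eigenspaces.
This proves the last statement of Theorem A.

For an outgoing solution,
\[
I_\infty=2J\le2\|K^{1/2}\psi(0)\|\,\|K^{-1/2}\partial_a\psi(0)\|
\lesssim\|K^{1/2}\psi(0)\|\,I_\infty^{1/2}.
\]
The bounded map $\psi\mapsto K^{1/2}\psi(0)$ is therefore injective on outgoing
solutions and has closed range. Suppose that $v$ is orthogonal to this range.
The solution with data $\psi(0)=0$, $\partial_a\psi(0)=K^{1/2}v$ is then
$J$-orthogonal to all outgoing solutions. It has $\sigma\psi=-\psi$, and so
$2J=-I_\infty$. But its flux vanishes at $a=0$, whence $v=0$. The map is onto,
and Theorem A is proved.

\section{Excitations of the Bunch-Davies state}

In this Section the Hubble rate is a fixed number $\lambda$. We construct a
positive operator $W$ which measures the distance from the Bunch-Davies state
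and differs from $\rho$ by a well controlled amount.

Consider one mode and write $X=\Omega N$. Its Bunch-Davies state $\varphi$ solves
$i\lambda\varphi'=X\varphi$ and tends to the ground state as $k\to\infty$. Up to a
phase it equals $(1-|z|^2)^{1/4}\exp(zb^{\dagger2}/2)|0\rangle$, where
\begin{equation}
z'=\gamma(1-z^2)-2i\Omega z/\lambda,\qquad z\to0\quad(k\to\infty). \label{ric}
\end{equation}
We have $\av N_k=|z|^2/(1-|z|^2)$, and we put $e=\Omega\av N_k$.
Eq.~(\ref{ric}) implies $|z|'\le\gamma(1-|z|^2)$. Since
$\gamma=\frac12(\ln\omega)'$, this integrates to
\begin{equation}
|z|\le\frac{\Omega-k}{\Omega+k}\le2\gamma,\qquad \av N_k\le\frac m{4k}.
\label{crude}
\end{equation}
We call the mode {\it soft} if $k<m<\lambda$, and {\it hard} otherwise. There are
no soft modes when $m\ge\lambda$.

\medskip\noindent{\it Hard modes.} With $\epsilon=\lambda\gamma/2\Omega$, we claim
that
\begin{equation}
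|z|\le\tfrac12,\qquad |z|+|z'|\le C\epsilon,\qquad |z'|\le C. \label{hard}
\end{equation}
If $\Omega<\lambda$, then $k\ge m$ and $\gamma<2\epsilon$, and the claim follows
from (\ref{ric}) and (\ref{crude}).

If $\Omega\ge\lambda$, then $\epsilon\le1/4$ up to the time considered. The flow
(\ref{ric}) acts by isometries of the hyperbolic disc, with distance
$d(0,z)=\operatorname{artanh}|z|$. It has the instantaneous fixed point
$z_0=-i\zeta$, where $\zeta/(1+\zeta^2)=\epsilon$. This point moves monotonically
along a geodesic from the origin, so $d(z,z_0)\le d(0,z_0)$. Hence
$|z|\le\tanh(2\operatorname{artanh}\zeta)=2\epsilon$. Next define
\[
g_0=\frac{\lambda z'}{2\Omega}=\epsilon(1-z^2)-iz,\qquad
\beta=\frac{\lambda\epsilon'}{2\Omega}=\frac{3\lambda\epsilon k^2}{2\Omega^3},\qquad
g_1=g_0+i\beta(1-z^2).
\]
Differentiation gives
\[
g_1'=-\Big(2\gamma z+\frac{2i\Omega}\lambda\Big)g_1
+i(2\gamma z\beta+\beta')(1-z^2)-2i\epsilon'zg_0 .
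\]
The first term leaves $|g_1|/(1-|z|^2)$ unchanged. The others are bounded by
$C\beta$, because $|\beta'|\le C\beta$ and $|zg_0|\le C\epsilon^2\le C\lambda/\Omega$.
As $\Omega$ decreases with $a$, we have
$\int\beta\,d\ln a\le\lambda\epsilon/2\Omega$. Therefore
$|g_0|\le C\lambda\epsilon/\Omega$, which proves (\ref{hard}). It also shows that
$z=-i\epsilon\,[1+O(\lambda/\Omega)]$.

\medskip\noindent{\it Soft modes.} Let $\alpha=m/\lambda<1$ and $e_+=e+m$. We claim
that
\begin{equation}
e_+\le Cm\,(m/k)^{1-\alpha^2/3}. \label{soft}
\end{equation}
The mode function satisfies $\nu''+\nu'+(\Omega/\lambda)^2\nu=0$, and
$e+\Omega/2=a\lambda^2U/2$ with $U=|\nu'|^2+(\Omega/\lambda)^2|\nu|^2$. The quantity
$\tilde U=U+\alpha^2\re(\bar\nu\nu')$ lies between $U/2$ and $3U/2$. Using
$\Omega'\le0$ and $\Omega/\lambda\ge\alpha$, we get
\[
\tilde U'\le-|\nu'|^2-\alpha^2\re(\bar\nu\nu')-\alpha^2(\Omega/\lambda)^2|\nu|^2
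\le-\alpha^2U/2\le-\alpha^2\tilde U/3 .
\]
Integration from $k=m$, where $e_+\le Cm$, gives (\ref{soft}).

\medskip
It follows from (\ref{hard}) and (\ref{soft}) that
$0\le\rho_*(\lambda)\le Cm^2\lambda^2$. By dominated convergence $\rho_*$ is
continuous. For small $Gm^2$, Eq.~(\ref{self}) therefore has a root between $H$
and $2H$.

The functions $k^2e$ and $k^2e'=-k^3de/dk$ are bounded and continuous, and they
fall off as $k^{-3}$. (For soft modes, $|e'|=|\av{X'}_k|\le Ce_+$.) Thus
$\bar\rho=V^{-1}\sum e_j$ and its derivative are convergent Riemann sums, and as
$a\to\infty$,
\begin{equation}
\bar\rho\to\rho_*,\qquad
\bar\rho'\to-\frac1{2\pi^2}\int_0^\infty\frac{d(k^3e)}{dk}\,dk=0 . \label{riem}
\end{equation}

\medskip\noindent{\it The operator $W$.}
Let $P=|\varphi\rangle\langle\varphi|$ and $Q=1-P$. Put $\theta=4m\gamma$ if
$\lambda>m$, and $\theta=0$ otherwise. Define
\[
w=Q(X+\theta)Q,\qquad y=X-e-w .
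\]
Then
\begin{equation}
\tfrac12\Omega\,Q\le w\le6(X+e),\qquad
w'-3w+\frac i\lambda[X,w]\le-\tfrac12w . \label{w}
\end{equation}

For the lower bound, a hard mode has $|\av{0|\varphi}|^2=(1-|z|^2)^{1/2}\ge1/2$, so
$QNQ\ge Q/2$. A soft mode has $\theta\ge m\ge\Omega/2$.

For the upper bound, $QXQ\le2(X+e)$ by the triangle inequality. Splitting a
vector into its $|0\rangle$ component and the rest, and using
$\|Q|0\rangle\|^2\le\av N_k$, gives $Q\le2(N+\av N_k)$. Since $\theta\le2\Omega$, we
have $\theta Q\le4(X+e)$.

For the last inequality, $Q'+(i/\lambda)[X,Q]=0$, so its left side equals
$Q(X'-3X+\theta'-3\theta)Q$. From (\ref{der}) and $b^2+b^{\dagger2}\le2N+1$ we get
$X'\le X+\gamma\Omega$ and $\theta'\le2\theta$. The left side is thus at most
$Q(-2X+\gamma\Omega-\theta)Q$. Finally, $\gamma\Omega Q\le QXQ$ for hard modes and
$\gamma\Omega\le\theta/2$ for soft modes.

\medskip
The remainder $y$ and its derivative both have the form
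\begin{equation}
|f\rangle\langle\varphi|+|\varphi\rangle\langle f|+sQ,\qquad f\perp\varphi ,
\label{form}
\end{equation}
with $s$ real. For $y$, we have $f=f_0\equiv(X-e)\varphi$ and $s=-(e+\theta)$. For
$y'$, the equation for $Q'$ together with $[X,y]=[w,y]$ gives
$f=QX'\varphi-(i/\lambda)wf_0$ and $s=-(e+\theta)'$.

Let $r=\|w^{-1/2}f\|+|s|\,\|w^{-1/2}\|$, with the inverse taken on the range of
$Q$. For any operators $y_j$ of the form (\ref{form}), one for each mode,
\begin{equation}
\Big\|\sum_jy_jv\Big\|\le2\Big(\sum_jr_j^2\Big)^{1/2}
\Big\langle v,\sum_jw_jv\Big\rangle^{1/2}
+\Big(\sum_j\|f_j\|^2\Big)^{1/2}\|v\| . \label{sum}
\end{equation}
Indeed, $\sum s_jQ_j$ and $B=\sum|\varphi_j\rangle\langle f_j|$ are bounded term by
term with the Schwarz inequality. For the adjoint of $B$, use
$[B,B^\dagger]\le\sum\|f_j\|^2$.

For a hard mode, $f_0/\Omega$ and $e/\Omega$ are smooth functions of $z$ in the
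number basis (with the phase of $\varphi$ removed), and they vanish at $z=0$. The
basis vectors change at a rate proportional to $\gamma$. Hence (\ref{hard}) and
$\theta\le4\lambda\gamma$ give $\|y\|+\|y'\|\le C\lambda\gamma$. For both $y$ and
$y'$, then,
\[
r^2\le C\lambda^2\gamma^2/\Omega,\qquad \|f\|\le C\lambda\gamma .
\]
For a soft mode, the Gaussian moments satisfy $\av{(X+m)^l}_k\le Ce_+^l$ for
$l\le4$. For both $y$ and $y'$ this gives
\[
r^2\le C(e_+^2/m+e_+^3/\lambda^2),\qquad \|f\|\le C(e_++e_+^2/\lambda).
\]

We now sum over modes, bounding each sum by the integral of a decreasing
majorant. The hard modes contribute at most $Cm^2\lambda^2$ to $V^{-1}\sum r_j^2$.
By (\ref{soft}), the soft modes contribute at most
$C(m^4+m^6/\alpha^2\lambda^2)=2Cm^4$, which is of the same form because $m<\lambda$.
Also $\sum\|f_j\|^2\lesssim a^4$. Define
\[
W=\frac1V\sum_jw_j,\qquad Y=\frac1V\sum_jy_j,\qquad\hbox{so that}\qquad
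\rho=\bar\rho+W+Y .
\]
Eqs.~(\ref{w}) and (\ref{sum}) yield, uniformly in $L$,
\begin{gather}
0\le W\le6(\rho+\bar\rho),\qquad W'+\frac i\lambda[\E,W]\le-\tfrac12W,\label{W}\\
\|Yv\|+\|Y'v\|\le Cm\lambda\av{v,Wv}^{1/2}+O(a^{-1})\|v\| .\label{Y}
\end{gather}

\section{Backreaction}

We return to the exact equation (\ref{sys}) and take $\lambda$ to be any positive
root of (\ref{self}). Then
\begin{equation}
h^2-\lambda^2=\kappa(W+Y)+\eta_1,\qquad \eta_1=\eta+\kappa(\bar\rho-\rho_*).
\label{h2}
\end{equation}
In this Section, $o(1)$ stands for a quantity bounded by the sum of a function
that vanishes as $a\to\infty$ and a function that vanishes, locally uniformly in
$a$, as $L\to\infty$. By (\ref{riem}), $\eta_1$ and $\eta_1'$ are $o(1)$. We write
$\av W=\av{u,Wu}$ and put
\[
g=(\kappa m^2)^{1/2},\qquad q=p-\lambda u,\qquad {\cal G}=\|q\|^2+\kappa\av W .
\]
The aim is to show that ${\cal G}$ becomes small.

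Consider the modulated energy
\begin{equation}
{\cal L}=\|p\|^2+\|hu\|^2-2\lambda J-\frac\kappa\lambda\re\av{p,Yu}. \label{L}
\end{equation}
By (\ref{h2}) it can be rewritten as
\begin{equation}
{\cal L}={\cal G}-\frac\kappa\lambda\re\av{q,Yu}+\eta_1\|u\|^2 . \label{L2}
\end{equation}
To differentiate (\ref{L}), note that $J'=0$ and that (\ref{sys}) gives
\begin{align*}
(\|p\|^2+\|hu\|^2)'&=\kappa\av{u,(W'+Y')u}+\eta_1'\|u\|^2,\\
(\re\av{p,Yu})'&=\av{u,i[\E,Y]u}+\re\av{p,Y'u}.
\end{align*}
In the second line we used $\tau\kappa\rho/2=\E$. Since $[\E,Y]=-[\E,W]$, we obtain
the identity
\begin{equation}
{\cal L}'=\kappa\Big\langle u,\Big(W'+\frac i\lambda[\E,W]\Big)u\Big\rangle
-\frac\kappa\lambda\re\av{q,Y'u}+\eta_1'\|u\|^2 . \label{Lprime}
\end{equation}
The first term describes the redshift of excitations in a fixed de Sitter
space. The second contains the backreaction. Using (\ref{W}), (\ref{Y}) and
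$\|u\|^2\lesssim I$, we find
\begin{equation}
|{\cal L}-{\cal G}|\le Cg\,{\cal G}+o(1)I,\qquad
{\cal L}'\le-\tfrac12\kappa\av W+Cg\,{\cal G}+o(1)I . \label{Lest}
\end{equation}
No smallness of the excitations has been assumed, and the ratio $m/\lambda$ has
dropped out.

So far there is no damping term for $\|q\|^2$. This is as it should be, since a
contracting wave has $q\approx-2\lambda u$. The missing term comes from the
outgoing condition, in two steps.

First, $(h+\lambda)^2\ge\kappa(\rho+\rho_1)$, where $\rho_1=\lambda^2/\kappa>\rho_*$.
For large $a_0$ we have $\bar\rho\le\rho_1$, so that $W\le6(\rho+\rho_1)$. This
implies $\|(\rho+\rho_1)^{-1/2}Wu\|^2\le6\av W$. Writing
$h-\lambda=(h+\lambda)^{-1}(h^2-\lambda^2)$ and using (\ref{h2}) and (\ref{Y}), we get
\[
\|(h-\lambda)u\|\le(\sqrt6+Cg)\,(\kappa\av W)^{1/2}+o(1)\|u\| .
\]
For small $g$, therefore,
\begin{equation}
\|(h-\lambda)u\|^2\le7\kappa\av W+o(1)I . \label{hl}
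\end{equation}

Second, let ${\cal A}=\tau^{-1}\im\av{u,p}$, which is $o(1)I$. Eq.~(\ref{sys}) gives
the virial identity
\[
{\cal A}'+3{\cal A}=\|p\|^2-\|hu\|^2
=\|q\|^2-\|(h-\lambda)u\|^2-2\lambda\re\av{u,hu-p}.
\]
The last scalar product is at most $(ID)^{1/2}$ in modulus. Together with
(\ref{hl}), this gives
\begin{equation}
{\cal A}'\ge\|q\|^2-7\kappa\av W-2\lambda(ID)^{1/2}-o(1)I . \label{vir}
\end{equation}

Now set $\Phi={\cal L}-{\cal A}/16$. From (\ref{Lest}) and (\ref{vir}),
\[
\Phi'\le-\left(\tfrac1{16}-Cg\right){\cal G}+\tfrac18\lambda(ID)^{1/2}+o(1)I .
\]
We fix the constant $c$ of Theorem B so that the earlier smallness conditions
hold and $Cg\le1/32$, here and in (\ref{Lest}). Then
$|\Phi-{\cal G}|\le{\cal G}/2+o(1)I$, and
\begin{equation}
\Phi'\le-\tfrac1{48}\Phi+\tfrac18\lambda(ID)^{1/2}+o(1)I . \label{gron}
\end{equation}

Suppose that the data at $a_0$ are finite combinations of occupation number
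states. Then $\Phi(a_0)$ is bounded uniformly in $L$, by (\ref{W}) and (\ref{Y}). As
$L\to\infty$, $I$ and $D$ converge locally uniformly in $a$. Integrating
(\ref{gron}), we arrive at
\begin{equation}
\limsup_{a\to\infty}\ \limsup_{L\to\infty}\ {\cal G}\le12\lambda\,(I_\infty D_\infty)^{1/2}.
\label{key}
\end{equation}
The right side does not involve the initial energy. This allows us to pass to
general data.

Let $\psi$ be outgoing, with $J=1$, and let $0<\delta<1$. By (\ref{adiab}) there
is a solution $\tilde\psi$, with data of the above finite type, such that
$I_\infty(\psi-\tilde\psi)\le\delta^2$. It need not be outgoing, but by (\ref{Dinf})
it has $D_\infty\le2\delta^2$. For $\tilde\psi$ the right side of (\ref{key}) is
therefore $\lesssim\delta$. We now use (\ref{hl}), the inequality
$|h^{1/2}-\lambda^{1/2}|\le\lambda^{-1/2}|h-\lambda|$, and the bound
$\|h^{1/2}(u-\tilde u)\|\lesssim\delta$, valid for all $a\ge a_0$. They give
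$\limsup_a\|(h^{1/2}-\lambda^{1/2})u\|\lesssim\delta^{1/2}$. As $\delta$ is arbitrary,
\begin{equation}
\big\|\big(1-(\lambda/h)^{1/2}\big)\xi\big\|=\|\xi-\lambda^{1/2}u\|\to0 . \label{conv}
\end{equation}
This proves that $h\to\lambda$ in probability, which is part (i) of Theorem B.
Since the argument applies to any positive root of (\ref{self}), the root is
unique. Eq.~(\ref{conv}) also shows that $\xi$ and $\psi$ give the same limiting
probabilities.

For part (ii), write $O_j-\av{O_j}_{k_j}=Q_jO_jQ_j+y_j^O$. The operator $y^O_j$ has
the form (\ref{form}), and $\|f_j\|+|s_j|\lesssim1+m/k_j$ by (\ref{crude}). (Constants
may now depend on $k_1$ and on the coefficients of $O_j$.) Summing over
$k_j\le k_1$, we get $O=\bar O+W^O+Y^O$, where the Riemann sum $\bar O$ tends to
$O_*$. Eq.~(\ref{sum}) gives
\[
\|Y^Ou\|\lesssim\av W^{1/2}+o(1)\|u\| .
\]
From $0\le O_j\lesssim N_j+1$ and (\ref{w}) we have $W^O\lesssim W$, and the triangle
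inequality gives $W^O\le2(O+\bar O)$. As in the derivation of (\ref{hl}), it
follows that
\[
\|(O+1)^{-1/2}(O-O_*)u\|\lesssim\av W^{1/2}+o(1)\|u\| .
\]
Let $\Pi$ be the spectral projector of $O$ on the complement of a fixed
neighborhood of $O_*$. The last bound also holds for $\|\Pi u\|$, with a constant
that depends on the neighborhood. Apply it to $\tilde\psi$, use (\ref{key}), and
let $\delta\to0$. We obtain $\|\Pi u\|\to0$ for the outgoing solution, and hence
$\|\Pi\xi\|\to0$ by (\ref{conv}). This completes the proof of Theorem B.

\section{The rate of particle production}

Particles can be defined at late times if $m>H_*/2$. Put
$\mu=(m^2/H_*^2-1/4)^{1/2}$. The modes of $\chi_j$ that have positive frequency in
the future are proportional to $a^{-1/2}J_{i\mu}(k/H_*)$, and the Bunch-Davies modes
are proportional to $a^{-1/2}H^{(1)}_{i\mu}(k/H_*)$. The relation
\[
H^{(1)}_{i\mu}=\frac{e^{\pi\mu}J_{i\mu}-J_{-i\mu}}{\sinh\pi\mu}
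\]
gives the familiar value $\av{N^{\rm out}}_k=(e^{2\pi\mu}-1)^{-1}$ for the `out'
number operator \cite{GV,Mo}.

The functions $J_{i\mu}(k/H_*)$ and $k\partial_kJ_{i\mu}(k/H_*)$ remain bounded as
$k\to0$, so $N_j^{\rm out}$ is an admissible $O_j$. As in Ref.~\cite{GV}, we count
a particle once it has become nonrelativistic, $k\le m$. Theorem B gives
\[
\frac1V\sum_{k_j\le m}N_j^{\rm out}\ \longrightarrow\
n_*=\frac{m^3}{6\pi^2}\,\frac1{e^{2\pi\mu}-1}
\]
in probability. To maintain this density against the expansion, particles must
be produced at the rate
\begin{equation}
\Gamma=3H_*n_*=\frac{m^3H_*}{2\pi^2}\,\frac1{e^{2\pi\mu}-1}. \label{rate}
\end{equation}
The prefactor depends on the convention $k\le m$, but the occupation number does
not. Eq.~(\ref{rate}) holds for every nonzero outgoing solution. By Theorem A it
also holds for the expanding part of any other solution, whenever that part is
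nonzero.

For $m\gg H$, the estimate $z\approx-i\epsilon$ of Section 4 gives
$\rho_*=m^2\lambda^2[1+O(\lambda/m)]/96\pi^2$. Then (\ref{self}) becomes
\[
H_*^2=H^2+\frac{Gm^2}{36\pi}\,H_*^2\,[1+O(H/m)],
\]
and (\ref{rate}) takes the form (\ref{GVrate}) with $H$ replaced by $H_*$. For
$m\le H_*/2$ there are no such particles, but Theorem B still applies. At late
times, backreaction is a constant shift of the vacuum energy for all masses
with $Gm^2\le c$, as anticipated in Ref.~\cite{VY}.

Garriga and Vilenkin stressed that the creation of a universe containing
particles is a different process from the creation of particles in a universe.
In our model this distinction is exact. The state in which the universe emerges
from the barrier depends on $\psi_0$, and it may well be highly excited, as in
Refs.~\cite{R,LRR}. The rate (\ref{rate}) does not depend on $\psi_0$ at all.
Moreover, the norm (\ref{norm}) stays finite at every radius, with all modes
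included. A Gaussian that grows at large field amplitudes can therefore describe
these solutions at most over a limited range of amplitudes.

The scope of the result should be kept in mind. The radius is the only
gravitational degree of freedom, and the field has no self-interaction. As in
Refs.~\cite{HVW,VY}, the terms of the trace anomaly that are quadratic in the
curvature are not included. The minimally coupled field of Ref.~\cite{GV}, with
squared mass $m^2+2H^2$, has the same modes as ours in a fixed de Sitter space,
but its backreaction is different and is not covered. We have not computed the
constant $c$, nor the time a given $\psi_0$ takes to relax. Finally, the proof
concerns particles. A derivation of the black hole nucleation rate from the
tunneling wave function would need a larger superspace, and we have not given
one.

\end{document}
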